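# Isoperimetric sets for two radial power weights: uniqueness and classification beyond the stability threshold

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $N\ge2$. For a set $E$ of locally finite perimeter in $\mathbb R^N\setminus\{0\}$ put
$$V(E)=\int_E|x|^\alpha dx,\qquad P(E)=\int_{\partial^*E}|x|^\beta d\mathcal H^{N-1}.$$
A *minimiser* minimises $P$ at a given volume $V\in(0,\infty)$. Sets are identified up to null sets. Throughout,
$$n=N-1,\quad m=N-2,\quad a=\beta+n,\quad b=\alpha-\beta+1,\quad A=a-nb,\quad B=ab-n.$$
We take $a,b>0$. By scaling, the minimisers are the sets attaining
$$I=\inf P(E)/V(E)^{a/(a+b)}.$$
If $A<0$, small balls away from the origin give $I=0$. The borderline $A=0$ is the unweighted problem on a cone. Centred balls are stable exactly when $ab\le n$.

**Known results.**

- For $N=2$, McGillivray [McG] proved that centred balls are the only minimisers when $A\ge0$, $ab\le 1$ and $(\alpha,\beta)\ne(0,0)$.
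- Fan, Li and Zhang [FLZ] recently proved the corresponding result for $N\ge3$ and $\beta\geq 0$, conjectured by Alvino et al. [ABCMP].
- For $\alpha=\beta>0$, the minimisers are balls whose boundary contains the origin ([DDNT] for $N=2$, [BBCLT] in general).
- In the plane, Díaz, Harman, Howe and Thompson [DHHT] showed that minimisers are of three possible types, and solved the case $\beta\le\alpha<2\beta$. They conjectured the location of both transitions between the types ([DHHT, §1.1 and Conjecture 4.22]). McGillivray's theorem gives the first transition.

I know of no proof for the second planar transition, nor of any classification for $N\ge3$ when $ab>n$ and $\alpha\ne\beta$. This paper removes the stability hypothesis $ab\le n$ in every dimension.

**Theorem 1.** *Let $N\ge2$ and $b>0$. Suppose that $A>0$, or that $A=0$ and $b<1$. Then a minimiser exists, and it is unique up to dilations and rotations about the origin. Let $r=|x|$, and let $\theta\in[0,\pi]$ be the angle with a suitable axis.*

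1. *If $ab\le n$, the minimiser is a centred ball.*
2. *Let $N=2$ and $ab>1$.*
   - *(a) If $\frac1a+\frac1b>2$, it is $\{r<\varrho(\theta)\}$ with $\varrho$ smooth, positive and strictly decreasing.*
   - *(b) If $\frac1a+\frac1b\le2$, it is the petal $\{r^b<\cos b\theta,\ \theta<\pi/2b\}$.*
3. *Let $N\ge3$ and $ab>n$.*
   - *(a) If $\alpha<\beta$, it is $\{r<\varrho(\theta)\}$ with $\varrho$ smooth, positive and strictly decreasing. In particular the origin is an interior point.*
   - *(b) If $\alpha=\beta$, it is a ball with the origin on its boundary.*
   - *(c) If $\alpha>\beta$, it is a smooth solid of revolution whose closure misses the origin and lies in $\{\theta<\pi/2\}$. Its meridian is strictly convex in the coordinates $(\log r,\theta)$.*

The new statements are part 2 for $\alpha<\beta$, and parts 3(a) and 3(c), each with uniqueness. The known cases are reproved along the way. The planar sharp constant is given by (4.2) below. Note that the boundary passes through the origin for an open set of exponents when $N=2$, but only on the line $\alpha=\beta$ when $N\ge3$.

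The planar case gives the full conjecture of [DHHT].

**Corollary 2.** *In a planar sector of angle $\theta_0$ with density $r^p$, $p>0$, the isoperimetric curve is unique up to dilation and reflection. It is*

- *a circular arc about the origin if $\theta_0\le\pi/\sqrt{p+1}$;*
- *a semicircle through the origin if $\theta_0\ge\pi(p+2)/(2p+2)$;*
- *an undulary (a nonconstant positive polar graph) otherwise.*

**Method.** Reduction to a profile curve by symmetrisation is standard [Ch, BBCLT, McG]. The dilation Jacobi field in Section 2 is also used in [FLZ]. The relevance of the period in Section 4 was noted in [DHHT]. The main new ingredients are changes of variables in which two profile curves obey a comparison principle: see (3.5) and Proposition 12.

## 2. Preliminaries

Until Section 8 assume $A>0$. Put $t=\log r$ and work on the product cylinder $M=\mathbb R\times S^n$. There volume has weight $e^{(a+b)t}$ and perimeter has weight $e^{at}$. Dilations become translations in $t$. By a cutoff we mean $\eta(t/R)$ with $R\to\infty$, where $\eta\in C_c^\infty$, $0\le\eta\le1$, and $\eta=1$ near $0$.

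**Lemma 3.** *We have $I>0$. Minimisers exist and are bounded in $\mathbb R^N$.*

*Proof.* Let $P(E),V(E)<\infty$ and $v=e^{at}1_E$. Set $\chi=(a+b)/a$ and $\chi^*=N/n$. Then $1<\chi<\chi^*$ and $V(E)=\int_M v^\chi$. The divergence theorem for $e^{at}\partial_t$, with a cutoff, gives $a\int v\le P(E)$. Hence $\|v\|_{BV(M)}\le CP(E)$, and the Sobolev inequality on $M$ gives
$$\|v\|_{1}+\|v\|_{\chi^*}\le CP(E).\tag{2.1}$$
So $I>0$. Moreover
$$V(E\cap\{t>R\})\le Ce^{-aR(\chi^*-\chi)}P(E)^{\chi^*},\qquad V(\{t<-R\})\le Ce^{-(a+b)R}.$$
A minimising sequence therefore loses no volume at the ends. Local BV compactness and lower semicontinuity give a minimiser.

Let $E$ be a minimiser with $V(E)=1$, and put $\omega(R)=V(E\cap\{t>R\})$. Apply the definition of $I$ to the two pieces cut by $\{t=R\}$. For a.e. $R$,
$$I(1-\omega)+I\omega^{1/\chi}\le I-2e^{-bR}\omega'.$$
Thus $-\omega'\ge\omega^{1/\chi}$ for a.e. large $R$, so $\omega$ vanishes eventually. ∎

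**Symmetrisation.** Let $E^*$ be obtained by replacing each spherical slice of $E$ by the cap of equal measure centred at $\theta=0$. We use [CPS, Theorems 1.1 and 1.2], which concern sets of finite Euclidean volume and perimeter:

- (S1) For every Borel set $J\subset(0,\infty)$, the Euclidean perimeter in $\{r\in J\}$ does not increase from $E$ to $E^*$.
- (S2) Suppose the two Euclidean perimeters are equal. Suppose also that the radii where both approximate limits of the cap angle lie in $(0,\pi)$ form an interval, in whose interior the angle is $W^{1,1}_{\rm loc}$. Then $E$ is a rotation of $E^*$.

Applying (S1) to truncations shows that $E^*$ is a minimiser whenever $E$ is. **For $N\ge3$ we consider only minimisers with $E=E^*$ until Section 8.** For $N=2$ we do not symmetrise.

**Regularity.** After a conformal change of metric, the two weights become a single smooth positive density. So the boundary $\Sigma\subset M$ of a minimiser is smooth outside a closed set of dimension at most $N-8$. It has area-minimising tangent cones, and is smooth wherever a tangent cone is a half-space [Mo, §3, in particular 3.10].

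If $E=E^*$, a singular point off the axis would produce a singular orbit of dimension $N-2$, which is impossible. At a point on the axis, the link of a tangent cone consists of minimal parallels of $S^n$, so it is the equator. Thus $\Sigma$ is smooth and properly embedded.

**First and second variation.** Let $\nu$ be the outer normal, $\nu_t=\langle\nu,\partial_t\rangle$, $H$ the sum of the principal curvatures in $M$, and $d\mu=e^{at}d\mathcal H^n$. The standard variation formulas (see [RCBM]) give
$$H+a\nu_t=h:=\lambda e^{bt}\tag{2.2}$$
for a constant $\lambda$. They also give $Q(\xi):=\int\xi\mathcal L\xi\,d\mu\ge0$ for compactly supported $\xi$ with $\int h\xi\,d\mu=0$. Here
$$\mathcal L=-\Delta_\Sigma-a\nabla t\cdot\nabla-|\mathrm{II}|^2-\mathrm{Ric}(\nu,\nu)-bh\nu_t$$
is the linearisation of $H+a\nu_t-h$. Consequently:

> (St) $Q$ is not negative definite on any two-dimensional space of compactly supported Lipschitz functions.

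For a centred ball, $\mathcal L=-\Delta_{S^n}-ab$. So centred balls are not minimisers if $B>0$.

Translating in $t$ gives $\mathcal L\nu_t=-bh$. If $\mathcal U$ is a component of $\{\nu_t>0\}$ and $f$ is Lipschitz with compact support in $\Sigma$, it follows that
$$Q(f\nu_t1_{\mathcal U})=\int_{\mathcal U}\big(\nu_t^2|\nabla f|^2-bh\nu_tf^2\big)\,d\mu.\tag{2.3}$$

**Lemma 4.** *We have $aP(E)=\lambda(a+b)V(E)$, so $\lambda>0$. Both $\Sigma$ and $\{\nu_t>0\}$ are connected.*

*Proof.* By (2.2), $\operatorname{div}_\Sigma(e^{at}\nabla t)=e^{at}(a-h\nu_t)$. Integrate against a cutoff over $\Sigma$ and use the divergence theorem in $E$. This gives the identity. Integrating over one component of $\Sigma$ shows that each component meets $\{\nu_t>0\}$.

By (2.3) with $f$ a cutoff, every component of $\{\nu_t>0\}$ carries a function with $Q<0$. By (St) there is only one component. ∎

From now on we dilate so that $\lambda=a$. Thus $h=ae^{bt}$.

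## 3. The profile equations

The boundary is generated by one curve $(t(\tau),\theta(\tau))$, parametrised by arclength. For $N=2$ we take $\theta\in\mathbb R/2\pi\mathbb Z$. Write $\nu=\cos\phi\,\partial_t+\sin\phi\,\partial_\theta$ and
$$s=\sin\phi,\quad c=\cos\phi,\quad q=\phi',\quad k=s\cot\theta,\quad D=q-k,\quad G=Ak-Bc.$$
A prime denotes $d/d\tau$ and a dot denotes $d/d\theta$. Equation (2.2) becomes
$$t'=-s,\qquad\theta'=c,\qquad q+mk+ac=h,\qquad h'=-bsh.\tag{3.1}$$
Differentiating and eliminating $h$ gives
$$k'=cD\cot\theta-sc,\qquad D'=D\big((a-b)s-nc\cot\theta\big)+sG,\tag{3.2}$$
$$q'=q\big((a-b)s-mc\cot\theta\big)+F,\qquad F(\theta,\phi):=sc\Big(\frac m{\sin^2\theta}-ab\Big)-mbs^2\cot\theta.\tag{3.3}$$

For $0<\phi<\pi/2$ define
$$g(\phi)=\frac A{\sin^{n+1}\phi}\int_0^\phi\sin^{n+1}u\,du,\qquad\text{so that}\quad g_\phi=A-(n+1)g\cot\phi,\tag{3.4}$$
and put $g(0)=0$. Since $c\int_0^\phi\sin^{n+1}u\,du\le s^{n+2}/(n+2)$, we have $g_\phi\ge A/(n+2)$. So $g$ is positive and strictly increasing.

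Where $0<\phi<\pi/2$, put $X=D/s$ and $Z=X-g(\phi)$. By (3.2) and (3.4),
$$\dot X=(a-b)X\tan\phi-(n+1)X\cot\theta-X^2+A\tan\phi\cot\theta-B,$$
$$\dot g=\big(A\tan\phi-(n+1)g\big)(X+\cot\theta).$$
Subtract and use $a-b-A=mb$. The term $A\tan\phi\cot\theta$, which changes sign, cancels:
$$\dot Z+(n+1)Z\cot\theta+Z^2+B=g^2+mX\Lambda,\qquad\Lambda:=g+b\tan\phi.\tag{3.5}$$

## 4. The plane

Let $N=2$, so $a>b$. System (3.1) has a first integral $K$, given by
$$c=u_K(t):=Ke^{-at}+\frac a{a+b}e^{bt},$$
and $q=\partial_tu_K$. Since $c\le1$, we have $K\le K_*:=b/(a+b)$. Equality holds only for the circle $t=0$.

**The case $K<0$ does not occur** (compare [McG, §9]). Here $u=u_K$ is increasing, $t$ stays bounded, and $q>0$. So $\Sigma$ is a simple closed curve with positive total turning on a flat cylinder. It is therefore contractible, and
$$0=\oint d\theta=\int_0^{2\pi}\frac cq\,d\phi.$$
On the other hand, $u_{tt}=(b-a)u_t+abu$ gives $(u_t^2-abu^2)_t=2(b-a)u_t^2<0$. Regarding $q$ as a function of $c$, we get $q(c)<q(-c)$ for $c>0$. So the integral is positive, a contradiction.

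**If $K=0$**, then $q=bc$. After a rotation $\phi=b\theta$, and $E$ is a dilate of the petal. The petal's boundary is embedded in $M$ when $b\ge1/2$.

**If $0<K<K_*$**, then $c>0$. The curve is a periodic graph over $\theta$, oscillating between the two roots $t_-<0<t_+$ of $u_K=1$. Its half-period is
$$T(K)=\int_{t_-}^{t_+}\frac{u_K}{\sqrt{1-u_K^2}}\,dt.$$
It is embedded in $M$ exactly when $jT(K)=\pi$ for an integer $j\ge1$.

**Lemma 5.** *$T$ is continuous and strictly decreasing on $(0,K_*)$, with*
$$T(0+)=\frac\pi2\Big(\frac1a+\frac1b\Big),\qquad T(K_*-)=\frac\pi{\sqrt{ab}}.$$

*Proof.* Start the curve at $t=t_+$, $\theta=0$. Then $T$ is the first positive zero of $s(\theta)$. The slope $\dot s(0)=a(e^{bt_+}-1)>0$ is strictly decreasing in $K$.

We have $\dot s=q$, so (3.3) reads $\ddot s=A\tan\phi\,\dot s-abs$. By (3.4), the function $Y=s\exp(-\int_0^\theta g(\phi)\,d\theta)$ satisfies
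$$\ddot Y+\big(ab-g(\phi)^2\big)Y=0\quad\text{on }[0,T].\tag{4.1}$$

Let $K_1<K_2$. Initially $\phi_1>\phi_2$. As long as $\phi_1>\phi_2>0$, the Wronskian $\dot Y_1Y_2-Y_1\dot Y_2$ increases strictly from $0$. So $Y_1/Y_2$ increases, and hence so does $s_1/s_2$. Thus $\phi_1>\phi_2$ on all of $(0,T(K_2))$. At $T(K_2)$ the Wronskian is positive, so $Y_1>0$ there. Hence $T(K_1)>T(K_2)$.

Continuity holds because the zero of $s$ is simple. As $K\to K_*$, $\phi\to0$ uniformly, so Sturm comparison in (4.1) gives $T\to\pi/\sqrt{ab}$.

For $K\to0$, fix $\varepsilon\in(0,1)$. On $\{u_K\le\varepsilon\}$ both summands of $u_K$ are at most $\varepsilon$. This set therefore contributes at most $\varepsilon(1-\varepsilon^2)^{-1/2}(1/a+1/b)$ to $T$. For small $K$ the rest consists of two intervals, on which $\partial_tu_K/u_K$ tends uniformly to $-a$ and to $b$ respectively. Their contribution tends to $(1/a+1/b)\int_\varepsilon^1(1-u^2)^{-1/2}du$. Let $\varepsilon\to0$. ∎

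**Proof of Theorem 1 for $N=2$, $A>0$.** Define
$$S(K)=\int_{\mathbb R}e^{at}\sqrt{(1-u_K^2)_+}\,dt,\qquad\Phi(K)=S(K)+\pi K\qquad(0\le K\le K_*).$$
Each candidate above satisfies $P=(a+b)V$, by the integration in Lemma 4. So its isoperimetric ratio is $(a+b)V^{b/(a+b)}$, and we must minimise $V$ among the candidates. Using $V=\frac1{a+b}\int e^{(a+b)t}c\,d\tau$ and the first integral,
$$bV=P-aV=\int(e^{at}s^2+Kc)\,d\tau=2jS(K)+2\pi K\ge2\Phi(K).$$
Here $j=1$ for the circle and the petal, and the inequality is strict if $j\ge2$.

The function $\Phi$ is continuous on $[0,K_*]$, and Fubini's theorem gives $d\Phi/dK=\pi-T$. By Lemma 5, $\Phi$ is strictly convex. Its unique minimum point is:

- $K_*$, if $ab\le1$;
- $0$, if $1/a+1/b\le2$, in which case $b>1/2$;
- the unique root of $T(K)=\pi$, otherwise.

In each case this value of $K$ belongs to an embedded candidate with $j=1$. Since a minimiser exists, this candidate is the unique one. The sharp constant is
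$$I=(a+b)\Big(\frac2b\min_{[0,K_*]}\Phi\Big)^{b/(a+b)}.\tag{4.2}$$
∎

**Proof of Corollary 2.** Put $b=\theta_0/\pi$ and $a=(p+1)b$. Write the polar coordinates of the sector as $(e^{bt},b\theta)$. Up to constant factors in the weights, the sector becomes $\mathbb R\times(0,\pi)\subset M$. Reflection doubles both perimeter and volume, and the minimiser in $M$ has a reflection symmetry. So the minimisers in the sector are exactly the halves of the symmetric minimisers in $M$. The conditions $ab\le1$ and $1/a+1/b\le2$ are the stated conditions on $\theta_0$, and half a petal is a semicircle. ∎

## 5. The shape of the profile for $N\ge3$

In Sections 5–7 assume $N\ge3$, $A>0$ and $B\ge0$. Note that
$$A-B=(1-b)(a+n).$$
Let $E=E^*$ be a minimiser which is not a centred ball.

Cap symmetry gives $s\ge0$, so $t$ is nonincreasing along the profile. The profile is connected, properly embedded and bounded above in $t$. It therefore starts on the axis, at $\tau=0$, with $\theta=\phi=0$. Let $\ell$ be its length. Either $\ell=\infty$ and $t\to-\infty$, or the profile ends on the axis with $(\theta,\phi)=(\pi,0)$ or $(0,\pi)$.

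If $s=0$ at an interior point, then $q=0$ there, so $c=1$ and $h=a$. Uniqueness for (3.1) then gives the centred ball. Hence $0<\phi<\pi$ on $(0,\ell)$.

At a point on the axis, $q=k=(h-ac)/n$. **The value of $q$ at an axis point of a given type determines the profile.** Indeed, near $\theta=0$,
$$s(\theta)=\sin^{-m}\theta\int_0^\theta(h-ac)\sin^m\vartheta\,d\vartheta,\qquad h(\theta)=h|_{\theta=0}-b\int_0^\theta \frac{hs}c\,d\vartheta,$$
with $c=\pm\sqrt{1-s^2}$. This system is a contraction on a short interval. The same applies at $\theta=\pi$. In particular $q\neq0$ on the axis, and $q_0:=q(0)>0$.

Let $\tau_1$ be the first zero of $c$, with $\tau_1=\ell$ if there is none. By Lemma 4, $c\le0$ on $[\tau_1,\ell)$.

Put $W=e^{(a-b)t}\sin^n\theta$ and $w=s/\sin\theta$, so $w(0)=q_0$. Then
$$(WD)'=WsG,\qquad w'=\frac{cD}{\sin\theta},\qquad k-c=\frac{\sin(\phi-\theta)}{\sin\theta}.\tag{5.1}$$
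Also $WD\to0$ at both ends of the profile. This is because $D\sin\theta=(h-ac)\sin\theta-ns\cos\theta$ is bounded, while $e^{(a-b)t}\sin^m\theta\to0$.

**Lemma 6.** *If $\tau_1<\ell$, then $\theta<\pi/2$ throughout, $D<0$ on $[\tau_1,\ell)$, and $\ell<\infty$. The profile ends at $(\theta,\phi)=(0,\pi)$.*

*Proof.* On $[\tau_1,\ell)$ the angle $\theta$ is nonincreasing. Once $\theta<\pi/2$, we have $G>0$, so $WD$ increases to $0$ and $D<0$. Where $\theta\ge\pi/2$, we have $D=h-ac-nk\ge h>0$. By continuity of $D$, one of these alternatives holds on all of $[\tau_1,\ell)$.

In the second alternative $q\ge h>0$, so $c$ is eventually below a negative constant. The curve must then reach $\theta=0$, a contradiction. So the first alternative holds.

Suppose $\ell=\infty$. Then $\int|c|\le2\pi$, so $t\le C-\tau$ and $\int h<\infty$. By (3.1),
$$(\phi+a\theta)'=h-mk.\tag{5.2}$$
Since $k\ge s\cot\theta(\tau_1)$, this gives $\int s<\infty$. That contradicts $s+|c|\ge1$. ∎

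**Proposition 7.**

- *If $b<1$, then $\phi<\pi/2$ throughout, $\ell<\infty$, and the profile ends at $(\theta,\phi)=(\pi,0)$.*
- *If $b=1$, then $E$ is a ball with the origin on its boundary.*
- *If $b>1$, then $\tau_1<\ell$, and $\theta<\phi$ on $(0,\tau_1]$.*

*Proof.* Let $\tau_0\in[0,\tau_1)$ be a point with $\phi=\theta$, for instance $\tau_0=0$. There $G=c(Aw-B)$. We exclude two configurations at $\tau_0$.

$(+)$ *$b\le1$, $w\ge1$, $D\ge0$, $G>0$.* Just after $\tau_0$ we have $WD>0$ and $w>1$. While these inequalities hold and $\tau<\tau_1$, we have $\theta<\phi$. Hence $G>(A-B)c\ge0$, and both $WD$ and $w$ increase. So $WD$ has a positive limit at $\tau_1$. This contradicts Lemma 6 if $\tau_1<\ell$, and the end condition if $\tau_1=\ell$.

$(-)$ *$b\ge1$, $w\le1$, $D\le0$, $G<0$.* In the same way, $\phi<\theta$, and $WD<0$ and $w<1$ decrease up to $\tau_1$. Since $s\le w$, we get $\tau_1=\ell$. This contradicts $WD\to0$.

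If $b=1$, these exclusions force $q_0=1$. The corresponding solution is $\phi=\theta$, $h=(a+n)\cos\theta$, which is a sphere through the origin.

If $b<1$, then $(+)$ gives $q_0<1$. At a first positive $\tau_0<\tau_1$ with $\phi=\theta$ we would have $w=1$ and $D=(\phi-\theta)'\ge0$, again excluded by $(+)$. So $\phi<\theta$ on $(0,\tau_1)$, and Lemma 6 gives $\tau_1=\ell$.

If $b>1$, then $(-)$ likewise gives $\theta<\phi$ on $(0,\tau_1)$. In particular $\tau_1=\ell<\infty$ is impossible.

It remains to exclude $\tau_1=\ell=\infty$ for $b\ne1$. In that case $\int(1-s)\le\int c\le\pi$, so $h\asymp e^{-b\tau}$. By (5.2), $\theta$ must increase to $\pi/2$. Then $k>0$, $\int k<\infty$, and $\phi$ converges, necessarily to $\pi/2$. Put $\delta=\pi/2-\theta=\int_\tau^\infty c$. Integrating (5.2) gives
$$e^{-b\tau}\asymp\int_\tau^\infty h=\Big(\frac\pi2-\phi\Big)+a\delta+m\int_\tau^\infty k,\tag{5.3}$$
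and all three terms on the right are positive.

If $b>1$, then $-\delta'=c<\sin\delta$. So $\delta\gtrsim e^{-\tau}$, contradicting (5.3).

If $b<1$, then $-\delta'>\sin\delta$, so $\delta$ and $k$ are $O(e^{-\tau})$. Now (5.3) gives $c\asymp e^{-b\tau}$, and hence $\delta\asymp e^{-b\tau}$. This is again a contradiction. ∎

**Lemma 8.** *If $B>0$ and $b\ne1$, then $(1-b)D>0$ on $(0,\ell)$.*

*Proof.* Otherwise, by the end conditions and Lemma 6, $(1-b)WD$ has a nonpositive minimum at a point of $(0,\tau_1)$. There $G=0$ and $(1-b)G'\ge0$. But $G=0$ gives $k=Bc/A>0$, so $\cot\theta>0$. By (3.2),
$$G'=D(Ac\cot\theta+Bs)-sc\,\frac{A^2-B^2}A.$$
Hence $(1-b)G'<0$, a contradiction. ∎

## 6. Uniqueness for $b<1$

**Proposition 9.** *Let $b<1$. If $B=0$, there is no profile as in Section 5. If $B>0$, there is at most one.*

*Proof.* By Proposition 7 the profile is a graph over $[0,\pi]$. The function $w$ is smooth and positive on $[0,\pi]$. So $X=\dot w/w$, $Z$ and $\Lambda$ are bounded.

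We use the following observation. Suppose $\zeta$ and $\psi$ are bounded and
$$\dot\zeta+\big((n+1)\cot\theta+\psi\big)\zeta>0\quad\text{on }(0,\theta_*).$$
Then $\zeta\sin^{n+1}\theta\,\exp(\int_0^\theta\psi)$ increases strictly from $0$. Hence $\zeta>0$ on $(0,\theta_*)$, and $\theta_*=\pi$ is impossible.

If $B=0$, then (3.5) gives
$$\dot Z+\big((n+1)\cot\theta+Z-m\Lambda\big)Z=g^2+mg\Lambda>0\quad\text{on }(0,\pi),$$
which is impossible.

Let $B>0$, and take two profiles with $q_1(0)>q_2(0)$. Let $(0,\theta_*)$ be the maximal interval on which $\phi_1>\phi_2$, and put $\zeta=Z_1-Z_2$. On this interval $g_1>g_2$ and $\Lambda_1>\Lambda_2$. Also $X_2>0$ by Lemma 8. Therefore
$$X_1\Lambda_1-X_2\Lambda_2\ge(X_1-X_2)\Lambda_1\ge\zeta\Lambda_1.$$
By (3.5),
$$\dot\zeta+\big((n+1)\cot\theta+Z_1+Z_2-m\Lambda_1\big)\zeta>0.$$
So $\zeta>0$ and $\theta_*<\pi$. But then $X_1>X_2$, so $s_1/s_2=w_1/w_2$ increases from a value greater than $1$. This contradicts $\phi_1(\theta_*)=\phi_2(\theta_*)$. ∎

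## 7. Uniqueness for $b>1$

Now $B>A>0$. The profile runs from $(\theta,\phi)=(0,0)$ to $(0,\pi)$ within $\theta<\pi/2$. We first show that $\phi$ can serve as a parameter.

**Lemma 10.** *We have $q>0$ on $[0,\ell]$.*

*Proof.* We know that $q(0)>0$ and $q(\ell)=(h+a)/n>0$. With $\rho=e^{at}\sin^m\theta$, (3.3) gives
$$(\rho q)'=\rho(F-bsq)=\rho s\Big(\frac{mc}{\sin^2\theta}-bh\Big).$$
This is negative on $[\tau_1,\ell)$, and $\rho q$ vanishes at $\ell$. So $q>0$ on $[\tau_1,\ell]$.

On $(0,\tau_1)$ put $\kappa=1/(\sin\theta\cos\theta)$. Then
$$F_\theta+2\kappa F=-2(ab-m)\kappa sc-\frac{mbs^2}{\sin^2\theta}<0.\tag{7.1}$$
At a point with $q=q'=0$ we have $F=0$, so $q''=cF_\theta<0$. Thus, if the lemma fails, $\{q<0\}$ has a component $(\tau_2,\tau_3)$ with $0<\tau_2<\tau_3<\tau_1$. Solve the linear system
$$v'=\frac y{\rho c^2},\qquad y'=-b\rho hc\,v,\qquad v(\tau_2)=-1,\quad y(\tau_2)=0.$$

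We claim that $y>0$ on $(\tau_2,\tau_1)$. Otherwise let $\tau_4$ be its next zero, and extend $v|_{[\tau_2,\tau_4]}$ continuously by constants. For $f=x_1v+x_2$, integration by parts gives
$$\int_{\tau_2}^{\tau_4}\rho\,(c^2f'^2-bhcf^2)\,d\tau=-x_2^2\int_{\tau_2}^{\tau_4}b\rho hc\,d\tau.$$
The same integral over the rest of $[0,\tau_1]$ is nonpositive, and it is negative if $x_2=0\ne x_1$. By (2.3), this contradicts (St). The claim follows.

Put $J=ms/(bh\sin^2\theta)-\tan\phi$. Then
$$bhcJ=F-bsq,\qquad bh\Big(J'+\frac q{c^2}\Big)=\frac{mcq}{\sin^2\theta}+F_\theta.$$
Define
$$\Omega=\rho qv+y\Big(J+\frac{\kappa q}{bh}\Big).$$
Using $(\rho q)'=b\rho hcJ$, then (3.3) and $\kappa_\theta+\kappa^2=2/\cos^2\theta$, we find
$$\begin{aligned}\Omega'+\kappa c\,\Omega&=y\Big[J'+\frac q{c^2}+\Big(\frac{\kappa q}{bh}\Big)'+\kappa cJ+\frac{\kappa^2cq}{bh}\Big]\\&=\frac y{bh}\Big[q\Big(\frac{2c}{\cos^2\theta}+(a-b)\kappa s\Big)+F_\theta+2\kappa F\Big].\end{aligned}$$
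By (7.1), this is negative on $(\tau_2,\tau_3)$. Since $\Omega(\tau_2)=0$, we get $\Omega(\tau_3)<0$. But $\Omega(\tau_3)=yq'/(bhc)\ge0$, a contradiction. ∎

By Lemma 8, $\sigma:=-D=k-q$ is positive on $(0,\ell)$. Put
$$z=\tan\theta,\qquad p=\frac\sigma{sz},\qquad\text{so that}\quad k=\frac sz,\quad\frac qk=1-pz^2.$$
Integrating $(WD)'=WsG$ from either end gives the limits
$$p(0)=\frac{B-Aq(0)}{n+2},\qquad p(\ell)=\frac{B+Aq(\ell)}{n+2}.\tag{7.2}$$
Equation (3.2) becomes
$$\sigma'=\sigma(mbs-nc\cot\theta)+Bsc-Asq.$$
We rewrite this in two ways.

For $\phi\le\pi/2$ set
$$\gamma=\frac1{\cot\theta+\cot\phi}\le z,\qquad R=(mb-1)z+\gamma+\Big(\frac Bp-n-1\Big)\cot\phi.$$
Since $c\gamma/k=z-\gamma$ and $\sigma k=s^2p$,
$$\frac{\sigma'}\sigma-c(\cot\theta+\gamma)=kR-\frac{Asq}\sigma.\tag{7.3}$$

For $\phi\ge\pi/2$ set
$$L=B-1-(n+1)p,\qquad\Pi=mb\sigma+cL,\qquad\Theta=2\Pi+mbq=mb(k+\sigma)+2cL.$$
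Then
$$(k+\sigma)'=s(\Pi-Aq),\qquad(sp)'=k(\Pi-Aq)+cq.\tag{7.4}$$

**Lemma 11.** *Along the profile, $R>0$ for $0<\phi\le\pi/2$, and $\Theta>0$ for $\pi/2<\phi\le\pi$.*

*Proof.* At $\phi=\pi/2$ we have $R=mbz>0$. For $\phi<\pi/2$ consider
$$R\tan\phi=\big((mb-1)z+\gamma\big)\tan\phi+\frac Bp-(n+1).$$
It is positive near $\tau=0$ by (7.2). Its first term increases, because $\theta$ and $\phi$ do. At a zero of $R$, (7.3) gives
$$\frac{p'}p=\frac{\sigma'}\sigma-c(\cot\theta+z)-\frac{cq}s<0.$$
So $R\tan\phi$ has positive derivative at any zero, and there can be no first zero.

For $\Theta$, use (7.2), $q(\ell)>a/n$ and $n\ge2$:
$$\Theta(\ell)>mbq(\ell)-\frac{2B}{n+2}>ab\Big(\frac{n-1}n-\frac2{n+2}\Big)\ge0.$$
It now suffices to show that $\Theta'<0$ at any zero with $c<0$, since then there is no last zero. At such a point $L>0$ and $\Pi=-mbq/2$, so $(k+\sigma)'<0$. By (3.1),
$$\Theta=2bh-(n+1)\big(bq+2c(1+p)\big).$$
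Since $h>0$, we get $p|c|<bq/2<bk/2$. By (7.4),
$$sp'=q\big[-k(A+mb/2)+c+p|c|\big]<0.$$
Hence $\Theta'=mb(k+\sigma)'-2sqL+2(n+1)|c|p'<0$. ∎

**Proposition 12.** *For $b>1$ there is at most one profile.*

*Proof.* Suppose there are two, with $q_1(0)>q_2(0)$. Parametrise both by $\phi\in(0,\pi)$, so that $d\theta/d\phi=c/q$. Write $\bar q_i$ for the value of $q_i$ at the final point. The profiles are distinct, so $\bar q_1\ne\bar q_2$.

**Step 1: if $\bar q_i>\bar q_j$, then $\theta_i(\phi)<\theta_j(\phi)$ on $[\pi/2,\pi)$.**

View these parts of the profiles as graphs over $\theta$, starting from $\theta=0$. They satisfy
$$\dot s=h+a\sqrt{1-s^2}-ms\cot\theta,\qquad\dot h/h=bs/\sqrt{1-s^2}.$$
Initially $s_i>s_j$ and $h_i>h_j$. While $s_i>s_j$, the ratio $h_i/h_j$ increases. At a first contact $s_i=s_j\le1$ we would have $\dot s_i-\dot s_j=h_i-h_j>0$, which is impossible. Since $\dot s=q>0$, the assertion follows.

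**Step 2: a comparison quantity.**

Extend $\gamma$ by $\gamma=\tan\theta$ for $\phi\ge\pi/2$. Define
$$U=\log\frac\sigma{\sin\theta}-\int_0^\theta\gamma(\vartheta,\phi)\,d\vartheta=\log(sp)+\int_0^\theta\big(\tan\vartheta-\gamma(\vartheta,\phi)\big)\,d\vartheta.$$
We claim that
$$\theta_1<\theta_2\ \text{ and }\ U_1=U_2\ \text{ at some }\phi\quad\Longrightarrow\quad\frac{dU_1}{d\phi}<\frac{dU_2}{d\phi}\ \text{ there},\tag{7.5}$$
with left derivatives at $\phi=\pi/2$.

The equations express $dU/d\phi$ as a function of $(\phi,\theta,U)$. Fix $\phi$ and $U$, and let $\theta$ increase from $\theta_1$ to $\theta_2$. Along this segment $\sigma$ increases, $k$ decreases, and $p$ does not increase. In particular $q=k-\sigma\ge q_2>0$, and $k/q>1$ is increasing.

*Case $\phi\le\pi/2$.* By (7.3),
$$\frac{dU}{d\phi}=\frac kqR-\frac{As}\sigma-\int_0^\theta\gamma_\phi\,d\vartheta.$$
Along the segment $\partial_\theta R\ge\gamma_\theta>0$, so $R\ge R_1>0$ by Lemma 11. The $\theta$-derivative of the right side is therefore at least
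$$\gamma_\theta-\gamma_\phi=\gamma^2\Big(\frac1{\sin^2\theta}-\frac1{\sin^2\phi}\Big).$$
This is positive, because $\theta\le\theta_2<\phi$ by Proposition 7.

*Case $\phi>\pi/2$.* Now $e^U=sp$, so $p$ is constant on the segment. By (7.4),
$$\frac{d(sp)}{d\phi}=\frac{mbspz+cL}{1-pz^2}-\frac{As}z+c.$$
The $z$-derivative of the right side is
$$\frac{pz\,\Theta}{(1-pz^2)^2}+\frac{As}{z^2},\qquad\text{where}\quad\Theta=mbs\Big(\frac1z+pz\Big)+2cL.$$
Since $pz^2<1$, $\Theta$ decreases along the segment. So $\Theta\ge\Theta_2>0$ by Lemma 11, and the derivative is positive. This proves (7.5).

**Step 3: conclusion.**

For small $\phi$ we have $\theta_1<\theta_2$. By (7.2), $0\le p_1(0)<p_2(0)$, so also $U_1<U_2$. Suppose one of these inequalities first fails at some $\phi\in(0,\pi)$. There are three possibilities.

- Both become equalities. Then $\theta$, $\phi$ and $h$ agree, so the profiles coincide.
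- Only $U_1=U_2$. This contradicts (7.5).
- Only $\theta_1=\theta_2$. By Step 1, $\phi<\pi/2$. From $U_1<U_2$ we get $\sigma_1<\sigma_2$, so $q_1>q_2$. Then $d\theta_1/d\phi<d\theta_2/d\phi$, which is impossible at a first contact.

So both inequalities hold on $(0,\pi)$. Step 1 now forces $\bar q_1>\bar q_2$. By (7.2), $p_1>p_2$ near $\phi=\pi$. This contradicts $U_1<U_2$. ∎

## 8. End of the proof of Theorem 1

**The case $N\ge3$, $A>0$, $B\ge0$.** Let $E$ be any minimiser.

If $B=0$, then $b<1$. By Proposition 9, $E^*$ is a centred ball, and hence so is $E$.

If $B>0$, then $E^*$ is not a centred ball. By Propositions 7, 9 and 12, it is unique up to dilation. By Proposition 7 and Lemmas 6 and 10, it has the stated shape, since $b-1=\alpha-\beta$.

It remains to show that $E$ is a rotation of $E^*$. Since $P(E)=P(E^*)$ and the weight is positive, equality holds in (S1) for every $J$. So for a.e. $\varepsilon>0$, the set $E\cap\{r>\varepsilon\}$ and its symmetral have equal finite Euclidean perimeter. Since $t'=-s<0$ on $(0,\ell)$, the cap angle lies in $(0,\pi)$ exactly on an interval of radii, and it is smooth inside that interval. Apply (S2) and let $\varepsilon\to0$.

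**The remaining cases of part 1.** These follow by a standard monotonicity argument (compare [ABCMP]). Fix $a$, write $V_b$ for the volume, and put $b_0=\min(a/n,\,n/a)$. The hypotheses of part 1 give $b\le b_0$.

First consider $b=b_0$. If $a>n$, then $A>0$ and $B=0$, which has been treated. If $a\le n$, the map $x\mapsto|x|^{b_0-1}x$ sends $E$ to a set of Euclidean volume $b_0V_{b_0}(E)$ and Euclidean perimeter
$$\int_{\partial^*E}\sqrt{\nu_t^2+b_0^2(1-\nu_t^2)}\,d\mu\le P(E).$$
Equality holds for centred balls. By the classical isoperimetric theorem they are minimisers, and they are the only ones if $b_0<1$.

Now let $b<b_0$, and let $E_0$ be the centred ball with $V_b(E_0)=V_b(E)$. Since $r^{b_0-b}$ is strictly increasing, $V_{b_0}(E)>V_{b_0}(E_0)$ unless $E=E_0$. If $P(E)<\infty$, then $V_{b_0}(E)<\infty$ by (2.1). The result for $b_0$ gives $P(E)>P(E_0)$ unless $E=E_0$. ∎
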